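\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\QGM}{QGM}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
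\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\tY}{\widetilde Y}

\title{Quantum trace and UV-IR maps in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge2$ and every ideally triangulated 3-manifold with torus cusps, we construct a quantum trace map from the $\sll_n$-skein module to a quantization of the $\mathrm{PGL}_n$ gluing equations, and a quantum UV-IR map from the $\gl_n$-skein module to the $\gl_1$-skein module of a spectral space. We prove that the two maps are compatible and describe their behaviour under Pachner moves. This extends a theorem of Panitch and Park from $n=2$ to all $n$, and the proof also applies to surfaces. For geometric triangulations we determine exactly which quantum traces can be recovered linearly from the value of the UV-IR map.
\end{abstract}

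\maketitle
\tableofcontents

\section{Introduction}

An ideal triangulation gives two ways to map a skein module to a quotient of a quantum torus. The \emph{quantum trace map} writes an $\sll_2$-skein in quantized shear or shape parameters. It is due to Bonahon and Wong \cite{BW} for surfaces, and to Garoufalidis and Yu \cite{GY} and Panitch and Park \cite{PP1} for 3-manifolds. The \emph{quantum UV-IR map} of Neitzke and Yan \cite{NY} lifts a $\gl_2$-skein to a $\gl_1$-skein in a branched double cover. Panitch and Park \cite{PP2} extended the second map to 3-manifolds and proved that the two are compatible. They expected that both 3d maps, and their compatibility, should extend to higher rank. We carry out this extension for every $n\geq 2$.

Let $Y$ be an oriented 3-manifold whose ends are torus cusps, and let $\cT$ be an ideal triangulation of $Y$. Fix a generalized angle structure; one always exists \cite{LT}. We construct a square
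\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
\Sk^{\gl_n}(Y)\arrow[r,"F"]\arrow[d,"\Pi"] & \Sk^{\gl_1}_v(\tY)\arrow[d,"\ev"]\\
\Sk^{\sll_n}(Y)\otimes\Sk^{\gl_1}_{v^{1/n}}(Y)\arrow[r,"\Tr\otimes\mathrm{id}"] & \QGM_{\cT}(Y)\otimes\Sk^{\gl_1}_{v^{1/n}}(Y)
\end{tikzcd}
\end{equation}
with the following arrows.
\begin{itemize}
\item The UV-IR map $F$ sums over lifts of a link to a pseudomanifold $\tY$. This space has $n$ sheets near each edge of $\cT$ and $\binom{n+1}3$ singular points for each tetrahedron.
\item The quantum trace $\Tr$ takes values in the \emph{quantum gluing module}, which quantizes the $\mathrm{PGL}_n$ gluing equations of \cite{GGZ,DGG}.
\item The map $\Pi$ sends $[L]$ to $[L]\otimes[L]$.
\item The evaluation map $\ev$ splits a cycle in $\tY$ into its projection to $Y$ and a monomial in the shape parameters.
\end{itemize}

\begin{mainthm}[Compatibility in every rank]\label{thm:A}
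For every $n\ge2$ the maps in \eqref{eq:square} are well defined and the square commutes. The map $\Tr$ does not depend on the angle structure.

If two triangulations differ by a 2-3 Pachner move and carry compatible angle structures, then the right-hand columns of their squares are joined by a chain of $2n-3$ morphisms in alternating directions, each composed of rank 2 Pachner maps. The two squares agree in the colimit of this chain.
\end{mainthm}

For $n=2$ the chain is a single arrow, and we obtain \cite[Theorem A]{PP2} after the change of signs in Appendix \ref{app:signs}. For surfaces we obtain the rank $n$ form of the conjecture of \cite[Sec.~9.2]{NY}, whose case $n=2$ is \cite[Theorem B]{PP2}.

\begin{mainthm}[Surfaces]\label{thm:B}
For an ideally triangulated punctured surface and every $n\ge2$, there is a commutative square \eqref{eq:square} of algebra homomorphisms, with the Fock-Goncharov quantum torus in place of $\QGM$. In this case $\ev$ is injective.
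\end{mainthm}

The quantum trace of a link is always computed from the same lifts as its image under $F$. Recovering it from the \emph{value} $F([L])$ is a different question. For $n=2$ this is done in \cite[Theorem C]{PP2} under a homological hypothesis. We show that the hypothesis is the right one. Call $\cT$ \emph{geometric} if it is realized by positively oriented ideal tetrahedra in a complete hyperbolic structure.

\begin{mainthm}[Recovering the quantum trace]\label{thm:C}
Let $L\subset Y$ be a framed oriented link.
\begin{enumerate}
\item If $L$ has zero intersection number with all of $H_2(Y;\Z)$, then $\Tr([L])$ is the coefficient of $[L]$ in $\ev F([L])$.
\item Otherwise $F([L])$ is a torsion element.
\item If $\cT$ is geometric, then $\Tr([L])$ is not a torsion element.
\end{enumerate}
Thus, for geometric $\cT$, a linear map taking $F([L])$ to $\Tr([L])$ exists if and only if $L$ has zero intersection number with $H_2(Y;\Z)$.
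\end{mainthm}

On surfaces the $\sll_n$ quantum trace is due to L\^e and Yu \cite{LY}. It is given in each triangle by normalized path sums of Chekhov and Shapiro \cite{CS}; see also \cite{Dou}. We use the same path sums, so up to conventions the bottom arrow in Theorem \ref{thm:B} is theirs. The known 3d quantum traces \cite{GY,PP1,CK} have rank 2, and a related approach through parabolic defects is developed in \cite{BJ}. UV-IR maps beyond rank 2 have been obtained for $\gl_3$ on surfaces \cite{NY2}, by curve counting for smooth Lagrangian covers \cite{ELPS}, and through Floer theory on surfaces \cite{HTY}.

We take the leaf space method from \cite{NY}, the use of angles from \cite{PP2}, and the subdivision into octahedra from \cite{GGZ,DGG}. The main new step is Lemma \ref{lem:tet}, which moves a strand across the centre of a tetrahedron. The paths in its proof meet each small triangle at most once, so no noncommuting variables need to be reordered.

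There are two limitations. For $n\ge3$ we prove naturality only in the colimit above, and do not produce a single transition map between the two gluing modules. Also, we do not compare $F$ with the maps of \cite{NY2,ELPS,HTY} for $n\ge 3$.

\subsection*{Organization of the paper}
Section \ref{sec:setup} defines the skein modules and $\tY$, and presents the $\gl_1$-skein module of $\tY$ by quantum tori. Sections \ref{sec:F} and \ref{sec:Tr} construct $F$ and $\Tr$. Section \ref{sec:comp} proves compatibility, treats Pachner moves, and proves the first two parts of Theorem \ref{thm:C}. Section \ref{sec:geom} treats geometric triangulations. Appendix \ref{app:signs} converts to the sign conventions of \cite{NY,PP2}.

\section{Skein modules and the spectral space}\label{sec:setup}

\subsection{Skein modules}\label{sec:skein}
We work over the group ring $R=\mathbb C[v^{\mathbb R}]$ and set
\[
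q^x=e^{\pi\sqrt{-1}\,x}v^x,\qquad \rho_i=n+1-2i,\qquad h=q^{(n-1)/2}v^{1/2}.
\]
Thus $q=-v$. Links and webs are ribbons, and half twists are allowed. The writhe $\wri$ of a diagram is its signed number of crossings plus half its signed number of half twists.

A \emph{state} of an oriented tangle diagram in a disc smooths some of the crossings, called \emph{exchanges}, and labels the resulting strands by $1,\dots,n$. At an exchange, the label arriving on the over-strand must be smaller than the label arriving on the under-strand. The weight of a state is the product of the following factors:
\begin{itemize}
\item $\pm(v-v^{-1})$ for each exchange of sign $\pm$;
\item $v^{\pm1}$ for each remaining crossing of sign $\pm$ whose two labels are equal;
\item $q^{\rho_it_i}$ for each $i$, where $t_i$ is the counterclockwise turning of the strands labelled $i$, measured in full turns;
\item $h^{\pm1}$ for each half twist.
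\end{itemize}
The sum over states with given boundary labels is the Reshetikhin-Turaev matrix of the tangle, in the form of \cite{Jae,Tur}, with signs chosen so that the unknot has value $\sum_iq^{\rho_i}$. It is an invariant of tangles in a ball.

For Sikora's $n$-webs \cite{Sik,LS}, which may also have $n$-valent sinks and sources, we use the following $\sll_n$ version. Draw the legs of each vertex parallel, and read their labels from left to right while facing along the legs. The vertex has weight $q^{\ell(\sigma)-n(n-1)/4}$ if the labels form a permutation $\sigma$ with $\ell(\sigma)$ inversions, and weight $0$ otherwise. The total weight is then multiplied by $v^{-\wri/n}$. This is the Reshetikhin-Turaev invariant of webs. It is consistent with half twists, because turning a vertex over contributes $(q^{-1}v^{-1/n})^{\binom n2}(hv^{-1/2n})^n=1$.

All these weights are unchanged if we view the disc from behind and replace each label $i$ by $n+1-i$.

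Let $\Sk^{\gl_n}(Y)$ be the span of framed oriented links, and $\Sk^{\sll_n}(Y)$ the span of webs, modulo all linear relations in a ball that hold among the respective matrices. These include the usual skein relations, so our maps are also defined on the usual presentations. For $n=2$ and $v=A^2$ they include the Kauffman bracket relations.

In $\Sk^{\gl_1}_u$, a tangle in a ball equals $u^{\wri}$ times any flat crossingless tangle with the same ends. Comparing weights shows that $\Pi$ is well defined. By Przytycki's theorem \cite{Prz}, $\Sk^{\gl_1}_u(Y)$ is graded by $H_1(Y;\Z)$, and the part of degree $\alpha$ is $R/(u^{2d}-1)$, where $\alpha\cdot H_2(Y;\Z)=d\Z$.

\subsection{The spectral space}
Identify each tetrahedron $T$ with $\{x\in\mathbb R^4_{\ge0}:\sum_w x_w=n\}$ and cut it by the planes $x_w\in\Z$. The resulting \emph{cells} are the sets $T\cap(\ba+[0,1]^4)$ with $\ba\in\Z_{\ge0}^4$. They are \emph{up tetrahedra}, \emph{octahedra} or \emph{down tetrahedra} according as the sum $|\ba|$ is $n-1$, $n-2$ or $n-3$. A small triangle $t$ is \emph{up}, with $\varepsilon_t=1$, if it is a positively rescaled copy of a face of $T$. Otherwise it is \emph{down}, with $\varepsilon_t=-1$.

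The octahedron $\ba$ has vertices $\ba+\be_i+\be_j$. It has up faces $u_w$ in the planes $x_w=a_w+1$ and down faces $d_w$ in the planes $x_w=a_w$. The faces $u_w$ and $d_{w'}$ share an edge exactly when $w\ne w'$. The cell across $u_w$ is $\ba+\be_w$, and the cell across $d_w$ is $\ba-\be_w$ if $a_w>0$.

For each cell $C$, reglue its faces along the same pairs of edges, reversing the identification whenever an up triangle meets a down triangle. Orient the up triangles as in $\partial C$ and the down triangles oppositely. This gives a sphere for a tetrahedron and a torus for an octahedron. In both cases there are four vertices, and the loops around them are the level curves $x_w=a_w+\frac12$. Remove these vertices, take the cones on the resulting surfaces, and glue the cones along their common triangles. We call the result $\tY$. It is an oriented manifold apart from one singular point for each octahedron.

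Over a face of $\cT$ this is the conjugate surface construction of Goncharov and Kenyon \cite{GKe}. For $n=2$ the up tetrahedra are collars, and $\tY$ is the branched double cover of \cite{PP2}.

Give the three pairs of opposite edges of $T$ the \emph{types} $z,z',z''$, in counterclockwise order as seen from a vertex. Let $\theta,\theta',\theta''$ be their angles. These are real numbers with sum $\pi$, and the angles around each edge of $\cT$ have sum $2\pi$. The vertex $\ba+\be_i+\be_j$ of an octahedron receives the type and angle of the edge $ij$.

The four triangles at a vertex of an octahedron carry a loop, which we orient counterclockwise as seen from outside. We regard it as a curve on the torus around the singular point, with the surface framing, and call it $Z$, $Z'$ or $Z''$ according to its type.

\begin{defn}
$\Sk^{\gl_1}_v(\tY)$ is the $\gl_1$-skein module of the smooth part of $\tY$, modulo the relation
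\begin{equation}\label{eq:three}
1=q^{\theta''/\pi}Z''+q^{-\theta/\pi}Z^{-1}
\end{equation}
near each singular point. Here $Z^{-1}$ is the reversed curve.
\end{defn}

We will see that the choices of vertices and of the first type do not matter.

\subsection{Diagrams on the leaf space}
Let $N$ be $Y$ or $\tY$, or any oriented space glued from cones on ideally triangulated surfaces. Collapsing the lines that run out to the ideal vertices retracts $N$ onto its dual 2-complex, the \emph{leaf space}. This has a \emph{page} for each edge, a \emph{binder} for each triangle and a \emph{centre} for each 3-cell. The preimage of a binder consists of three \emph{walls}. The preimage of a centre consists of one \emph{ray} for each ideal vertex of the cell.

A generic web projects to a diagram in the pages, and a strand that crosses a wall passes from one page to another at a binder. The codimension one failures of genericity, as in \cite[Sec.~7]{NY} and \cite[Sec.~3.4]{PP2}, show that isotopy is generated by the following moves.
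\begin{enumerate}
\item[(M0)] An isotopy within a thickened page.
\item[(M1)] A cup or cap passes through a wall.
\item[(M2)] A strand passes through a binder.
\item[(M3)] Two strands exchange their heights along a binder.
\item[(M4)] A half twist or a web vertex passes through a wall.
\item[(M5)] A strand passes through a ray.
\end{enumerate}
Given (M1), it is enough to treat (M3) for two strands leaving a common page, (M4) for vertices with all legs on one side, and (M5) for one oriented strand at each ray. The other cases follow by pushing a finger across the relevant walls, applying the known case and cancelling a cap.

To fix signs, co-orient a triangle, regard its binder as vertical, and look from above. Suppose that $a\to b$ and $b\to c$ are left turns between its sides, so that $a\to c$ is a right turn. An ascending ribbon rotates by $120^\circ$ along $a\to b\to c$ and by $-60^\circ$ along $a\to c$. So in (M2) the first route equals the second with a positive half twist. If a strand $a\to b$ lies below a strand $a\to c$, then (M3) creates a positive crossing in the page $a$.

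\subsection{Quantum tori}
Let $t$ be a co-oriented small triangle. On functions on its corners, modulo constants, define a skew form by $\omega_t(\delta_P,\delta_Q)=1$ when $Q$ follows $P$ clockwise. Let $\T_t$ have a basis $X_\phi$ indexed by the integer-valued functions, with
\[
X_\phi X_\psi=v^{\varepsilon_t\omega_t(\phi,\psi)/2}X_{\phi+\psi}.
\]
The \emph{arc} $a\to b$ is the element $g_{ab}=X_\phi$, where $\phi$ is the indicator function of the corners on its left. Products are read from bottom to top. Reversing the co-orientation negates $\phi$ and reverses products, so arcs have an intrinsic meaning. The algebra $\T_t$ is presented by
\begin{equation}\label{eq:arcs}
g_{ab}g_{ba}=1,\qquad g_{ab}g_{bc}=v^{\varepsilon_t/2}g_{ac},\qquad g_{ab}g_{ac}=v^{\varepsilon_t}g_{ac}g_{ab},
\end{equation}
where $a\to b$ and $b\to c$ are left turns. A path through distinct small triangles will stand for the product of its arcs.

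The jumps of $\phi$ are the net numbers of strands crossing the sides of $t$. A monomial in $\bigotimes_t\T_t$ is \emph{balanced} at a small edge if the net number of strands entering its page is zero. A subscript $0$ denotes the part that is balanced everywhere.

For a cell $C$, co-orient its faces outwards and put $\omega_C=\sum_{t\subset\partial C}\varepsilon_t\omega_t$. Let $\X(C)$ be the quantum torus of integer functions on the vertices of $C$, modulo constants, with this form. It acts on $\bigotimes_t\T_t$ from the left, by multiplying each face at the end next to $C$. The \emph{cell relations} are the elements $r\cdot y$, where $y$ is arbitrary and $r\in\X(C)$ is either $X_{x_w}-1$ or, for an octahedron, the difference of the two sides of \eqref{eq:three}.

\begin{lem}\label{lem:abelian}
$\Sk^{\gl_1}_v(\tY)$ is the quotient of $(\bigotimes_t\T_t)_0$ by the balanced cell relations.
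\end{lem}
\begin{proof}
Send a diagram to $v^{\wri}$ times the product of its arcs, ordered by height on each binder. The relations \eqref{eq:arcs} are the moves (M1)--(M3), since down triangles have the opposite orientation in $\tY$. In (M5) the two routes together form a level curve of some $x_w$, so this move is the first cell relation. The second cell relation is \eqref{eq:three}.

Conversely, write a balanced monomial as a word in arcs on each binder, and join the ends in each page without crossings. All such joinings are equal in the skein module, and the relations hold by the same moves. The two maps are mutually inverse.
\end{proof}

The same proof applies to $\Sk^{\gl_1}_{v^{1/n}}(Y)$. For a face $f$ of $\cT$, let $\overline\T_f$ be the algebra \eqref{eq:arcs} with $\varepsilon=1$ and with $v^{1/n}$ in place of $v$. Write $\omega_f$, $\overline X_\phi$ and $\overline g_{ab}$ for its form, monomials and arcs. Then $\Sk^{\gl_1}_{v^{1/n}}(Y)$ is the quotient of $(\bigotimes_f\overline\T_f)_0$ by the elements $(\overline X_\phi-1)y$, where $\phi$ is any integer function on the corners of a tetrahedron.

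We now simplify the cell relations. On a tetrahedral cell, $\omega_C=0$ and every function is affine, so the relations say that every $X_\phi$ acts as $1$. On an octahedron, opposite vertices pair to zero under $\omega_C$. Adjacent vertices pair to $-2$ when the second type follows the first, with $-1$ coming from each of the two common faces. Hence the $X_{x_w}$ are central. Setting them equal to $1$ identifies the loops at opposite vertices and leaves the algebra
\[
\cA(O)=R\langle Z^{\pm1},Z'^{\pm1},Z''^{\pm1}\rangle\big/\big(Z'Z=v^2ZZ'\text{ and cyclically},\ [ZZ'Z'']=1\big).
\]
Brackets denote Weyl ordering. Put $z=q^{\theta/\pi}Z$, and likewise $z'$ and $z''$. Then $[zz'z'']=q$, and \eqref{eq:three} reads $1=z''+z^{-1}$. Since $z''z=-z'^{-1}$, we have $(1-z''-z^{-1})z=-(1-z-z'^{-1})$. So the right ideal generated by \eqref{eq:three} is cyclically symmetric.

For a set $\cO$ of octahedra, put
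\[
\cA(\cO)=\bigotimes_{O\in\cO}\cA(O),\qquad \cM(\cO)=\cA(\cO)\Big/\sum_{O\in\cO}(1-z_O''-z_O^{-1})\cA(\cO).
\]
A function $\phi$ on lattice points gives a Weyl-ordered monomial $Z^\phi=\prod_O[\prod_{\xi\in O}Z_{O,\xi}^{\phi(\xi)}]$. It equals $1$ when $\phi$ is affine.

Let $\Omega$ be a tetrahedron of $\cT$, or a triangulated bipyramid, considered before any identifications of its boundary. Let $\X(\Omega)$ be the quantum torus of integer functions on its lattice points, modulo constants, with the form
\[
\omega_\Omega=\sum_{C\subset\Omega}\omega_C=\sum_{t\subset\partial\Omega}\varepsilon_t\omega_t.
\]
By the first expression, $X_\phi\mapsto Z^\phi$ is a homomorphism to $\cA(\cO)$, where $\cO$ is the set of octahedra in $\Omega$. By the second, restriction is a homomorphism to $\bigotimes_{t\subset\partial\Omega}\T_t$.

\begin{lem}\label{lem:induce}
Let $\cU$ be a left module over $\bigotimes_{t\subset\partial\Omega}\T_t$. Take the part of $(\bigotimes_{t\not\subset\partial\Omega}\T_t)\otimes\cU$ that is balanced at the interior small edges of $\Omega$. Its quotient by the cell relations of $\Omega$ is $\cM(\cO)\otimes_{\X(\Omega)}\cU$.
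\end{lem}
\begin{proof}
Acting on $1\otimes\cU$ maps $(\bigotimes_C\X(C))\otimes_{\X(\Omega)}\cU$ to this balanced part. The map is bijective provided that
\[
0\to\Z^\Omega/\Z\to\bigoplus_C\Z^C/\Z\to\bigoplus_t\Z^t/\Z\to\bigoplus_s\Z^s/\Z
\]
is exact. Here $\Z^\sigma$ denotes the functions on the lattice points of $\sigma$, and $t$ and $s$ run over the small triangles and edges not contained in $\partial\Omega$.

Consider the complex $\bigoplus_\sigma\Z^\sigma$, with $\sigma$ running over the interior faces of the subdivision in all dimensions. It is a direct sum over lattice points $\xi$. The summand for $\xi$ computes the homology of a small ball around $\xi$ in $\Omega$ relative to its boundary, which is $\Z$ in degree $3$. The constants form the chain complex of $(\Omega,\partial\Omega)$, whose homology is also $\Z$ in degree $3$. The long exact sequence gives the required exactness. Finally, the cell relations turn $\bigotimes_C\X(C)$ into $\cM(\cO)$.
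\end{proof}

Let $\cM$ be the module for all octahedra of $Y$, and put $\X=\bigotimes_T\X(T)$. Let $\cV$ be the balanced part of the product of the $\T_t$ over the small triangles that lie in faces of $\cT$. Its monomials $X_\gamma$ are given by one function $\gamma_f$ on the lattice points of each face, modulo constants. The two lemmas give
\begin{equation}\label{eq:IR}
\Sk^{\gl_1}_v(\tY)\cong\cM\otimes_\X\cV.
\end{equation}

\section{Quantum UV-IR map}\label{sec:F}

\subsection{Lifts}
Let $a$ and $b$ be sides of a face $f$. A \emph{path from $a$} starts at a small edge of $a$. It enters each up triangle through the side parallel to $a$, and leaves each down triangle through the side parallel to $a$. Let $M^{ab}_{ij}$ be the sum of the paths from the $i$th small edge of $a$ to the $j$th small edge of $b$.

Suppose that both sides are numbered from their common corner $w$. Then $M^{ab}_{ij}=0$ for $j<i$. The only path from $i$ to $i$ is a level curve of $x_w$, the \emph{direct lift}. A path from $i$ to $j>i$ is a \emph{detour}. It changes level in $j-i$ of its down triangles, and we call these changes \emph{hops}.

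Let $\cD$ be a diagram of a link $L\subset Y$ whose strands meet the binders perpendicularly. As in \cite[Sec.~3.3]{PP2}, we measure turning as if each page were a flat polygon with exterior angles given by the angle structure. A strand that cuts off a corner of angle $\theta$ counterclockwise then turns by $\pi-\theta$. This rule makes sense for all real angles with sum $2\pi$.

A \emph{lift} $\widetilde L$ consists of a state in each page and a matching path wherever a strand meets a binder. In the page of an edge $e$, a strand labelled $i$ is placed in \emph{sheet} $i$. This is the page of $\tY$ dual to the $i$th small edge of $e$, counted from the end at which we stand. By the symmetry in Section \ref{sec:skein}, the choice of end does not matter. Define
\[
F([L])=\sum_{\widetilde L}c_{\widetilde L}[\widetilde L],
\]
where $c_{\widetilde L}$ is the product of the exchange factors, the turning factors and $q^{\pm(n-1)/2}$ for each half twist.

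The lift retains the half twists and the crossings with equal labels. So under \eqref{eq:IR} we have $F([L])=1\otimes S(\cD)$, where
\[
S(\cD)=\sum_{\text{labels}}\ \prod_{\text{pages}}(\text{Reshetikhin-Turaev entry})\ \bigotimes_f(\text{ordered product of entries }M^{ab}_{ij})\ \in\cV.
\]

\subsection{The triangle}
The identities in this subsection are known in other normalizations \cite{CS,LY}. We prove them in the form we need.

\begin{lem}\label{lem:RTT}
Let $a\to b$ be a left turn and $a\to c$ a right turn. Number the small edges of $a$, and those of $b$ followed by $c$, from left to right as seen by a strand entering through $a$. Then $m=(M^{ab}\mid M^{ac})$ is a quantum matrix. That is, for $i<j$ and $k<l$,
\begin{gather*}
m_{ik}m_{il}=v\,m_{il}m_{ik},\qquad m_{ik}m_{jk}=v\,m_{jk}m_{ik},\qquad m_{il}m_{jk}=m_{jk}m_{il},\\
m_{ik}m_{jl}-m_{jl}m_{ik}=(v-v^{-1})m_{il}m_{jk}.
\end{gather*}
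\end{lem}
\begin{proof}
Let $\mathsf R$ be the matrix of a positive crossing, of the appropriate size, and put $(m\otimes m)_{ij,kl}=m_{ik}m_{jl}$. The relations are equivalent to
\begin{equation}\label{eq:RTT}
\mathsf R\,(m\otimes m)=(m\otimes m)\,\mathsf R.
\end{equation}
So they are preserved by products of matrices whose entries lie in commuting algebras.

The matrix $m$ is such a product, with one factor for each small triangle. The factor is an identity matrix except for a $1\times2$ block in an up triangle, or a $2\times1$ block in a down triangle. By \eqref{eq:arcs}, the entries $g,g'$ of the block, taken from left to right in the face, satisfy $gg'=vg'g$ in both cases. In such a factor $m_{il}m_{jk}=0$ for $i<j$ and $k<l$, and all other pairs of entries commute. Hence each factor is a quantum matrix.
\end{proof}

\begin{lem}\label{lem:groupoid}
Number every side counterclockwise and put $\widehat M^{ab}_{ij}=q^{(\rho_i+\rho_j)/4}M^{ab}_{ij}$. Then $\widehat M^{ab}\widehat M^{ba}=1$ for all $a\neq b$. If $a\to b$ and $b\to c$ are left turns, then $\widehat M^{ab}\widehat M^{bc}=h\widehat M^{ac}$.
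\end{lem}
\begin{proof}
We use a noncommutative linear system, in the spirit of \cite{GKo}. Rescale left turns by $v^{-1/6}$ in up triangles and by $q^{1/3}v^{-1/6}$ in down triangles. Rescale right turns by the inverse factors. For the sides $1,2,3$ of a small triangle, in any order, the rescaled arcs satisfy
\[
\tilde g_{12}\tilde g_{21}=1,\qquad \tilde g_{12}\tilde g_{23}=\varepsilon_t\tilde g_{13}.
\]
Attach an unknown $y_s\in\bigotimes_{t\subset f}\T_t$ to each small edge $s$. Impose $y_2=y_1\tilde g_{12}$ and $y_3=y_1\tilde g_{13}$ in each up triangle, and $y_3=y_1\tilde g_{13}+y_2\tilde g_{23}$ in each down triangle. By the identities above, these equations do not depend on the order of the sides.

Solving row by row shows that the values $y^a$ on any side $a$ can be chosen freely and determine the solution. Moreover $y^b=y^a\widetilde M^{ab}$, where $\widetilde M^{ab}$ is the rescaled path sum. Therefore
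\[
\widetilde M^{ab}\widetilde M^{ba}=1,\qquad \widetilde M^{ab}\widetilde M^{bc}=\widetilde M^{ac}.
\]

A path consists of steps through an up and a down triangle, followed by one last turn. A step turns either left then right, with rescaling $q^{-1/3}$, or right then left, with rescaling $q^{1/3}$. For a path from $i$ to $j$, the numbers of steps of these two kinds are $(i-1,\,n+1-i-j)$ if $a\to b$ is a left turn, and $(i+j-n-1,\,n-i)$ if it is a right turn. It follows that
\[
\widetilde M^{ab}=h^{\mp1/3}K\widehat M^{ab}K^{-1},\qquad K=\operatorname{diag}(q^{\rho_i/12}),
\]
with the upper sign for a left turn. Substituting proves the lemma.
\end{proof}

\subsection{The tetrahedron}
Choose any vertex of $T$ and call it $0$. Name the others so that the edges $01,02,03$ have types $z'',z,z'$. They are then in counterclockwise order as seen from $0$. Number their small edges from $0$. Let $M^{012}$, $M^{013}$ and $M^{023}$ be the path sums from $01$ to $02$, from $01$ to $03$, and from $03$ to $02$. Put $\lambda=q^{\theta''/\pi}$ and $\mu=q^{-\theta/\pi}$.

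\begin{lem}\label{lem:tet}
For all $i$ and $l$, the element
\[
E_{il}=M^{012}_{il}-\sum_j\lambda^{j-i}\mu^{l-j}M^{013}_{ij}M^{023}_{jl}
\]
is a linear combination of cell relations of $T$.
\end{lem}
\begin{proof}
We work in $\bigotimes_{t\subset T}\T_t$ and write $\equiv$ for equality modulo cell relations. A congruence coming from one cell may be multiplied by arcs in triangles that are not faces of that cell. Any congruence may be multiplied, at the outer end, by arcs on $\partial T$.

\emph{Step 1: one cell.} Suppose that two paths on the boundary of a cell have the same ends and no common triangle. Then their quotient is the monomial of the closed curve that they form. In a tetrahedral cell, two such paths are therefore congruent.

In an octahedron, for $i,j\in\{0,1\}$, consider the following paths from the edge $u_i\cap d_3$ to the edge $u_2\cap d_j$, listed by their triangles:
\[
A_{ij}=(d_3,u_2),\qquad B_{ij}=(u_i,d_2,u_3,d_j),\qquad G=(u_0,d_1)\ \text{ for }(i,j)=(0,1).
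\]
The curve $B_{ii}A_{ii}^{-1}$ is a level curve of $x_{1-i}$. The curve $GA_{01}^{-1}$ runs clockwise around the vertex $02$, so it is $Z^{-1}$. The curve $B_{01}A_{01}^{-1}$ runs clockwise around $02$ and $03$. Since $x_0=\delta_{01}+\delta_{02}+\delta_{03}$ up to a constant, it is congruent to $Z''$. Hence
\begin{equation}\label{eq:oct}
A_{ii}\equiv B_{ii},\qquad A_{01}\equiv\lambda B_{01}+\mu G.
\end{equation}

\emph{Step 2: one column.} Project $T$ to the coordinates $(x_2,x_3)$, and call the small edges parallel to $01$ \emph{vertical}. Over each lattice point, index the vertical edges by $k$, where $x_1\in[k,k+1]$. Over each unit segment lies a strip of small triangles. A path crosses the strip, with $x_2$ or $x_3$ increasing, through one up and one down triangle. It goes from the vertical edge $k$ either to $k$, which is a hop, or to $k-1$. Give a hop the weight $\lambda$ when $x_3$ increases and the weight $1$ when $x_2$ increases.

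The \emph{column} over $[r,r+1]\times[s,s+1]$ consists of the cells with $(a_2,a_3)=(r,s)$. Write $U_k$, $O_k$ and $D_k$ for its up tetrahedron, octahedron and down tetrahedron with $a_1=k$. The $k$th vertical edge over $(r,s)$ belongs to $U_k$, and the $k$th vertical edge over $(r+1,s+1)$ belongs to $D_k$. We claim that the two ways around the column give congruent weighted sums of paths.

Such a path runs along an octahedron $O$, from $U=O+\be_i$ to $D=O-\be_j$, with $i,j\in\{0,1\}$. Let $\mathsf A_{ij}$ be the path that increases $x_2$ first and $\mathsf B_{ij}$ the path that increases $x_3$ first. Their weights are $\lambda^{1-j}$ and $\lambda^{1-i}$. The path $\mathsf A_{ij}$ is $A_{ij}$ extended by an arc in the face $x_3=s$ of $U$ and an arc in the face $x_2=r+1$ of $D$. By Step 1 in $U$ and in $D$, the path $\mathsf B_{ij}$ is congruent to $B_{ij}$ with the same extension. So $\mathsf A_{ii}\equiv\mathsf B_{ii}$ by \eqref{eq:oct}. This proves the claim for paths from $U_k$ to $D_k$ and from $U_k$ to $D_{k-2}$.

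The paths from $U_k$ to $D_{k-1}$ run along $O_k$ with $(i,j)=(0,1)$, or along $O_{k-1}$ with $(i,j)=(1,0)$. We have
\[
\mathsf A_{01}\equiv\lambda\mathsf B_{01}+\mu\mathsf G,\qquad \mathsf B_{10}\equiv\lambda\mathsf A_{10}+\mu\mathsf G'.
\]
The first congruence is \eqref{eq:oct}, with $\mathsf G$ the extension of $G$. The second is its image under the permutation $(01)(23)$, which preserves the orientation and the types. Both $\mathsf G$ and $\mathsf G'$ pass through the common edge of $U_k$ and $D_{k-1}$, and they cross complementary pairs of faces in each of these tetrahedra. So $\mathsf G\equiv\mathsf G'$ by Step 1. Subtracting gives
\[
\mathsf A_{01}+\lambda\mathsf A_{10}\equiv\lambda\mathsf B_{01}+\mathsf B_{10},
\]
which completes the proof of the claim.

\emph{Step 3: the face $023$.} Fix the starting edge $i$ on $01$. Take the weighted sum of paths along a monotone staircase from $(0,0)$ to $(r,s)$, ending at the vertical edge $0$. Continue these paths to the plane $x_1=0$ through a face of $U_0$. Call the result $P_{r,s}$ if we use the face $x_3=s$, and $Q_{r,s}$ if we use the face $x_2=r$. By Step 2 these sums do not depend on the staircase, because the steps before and after a corner are not sides of the column at that corner. In particular,
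\[
P_{l-1,0}=M^{012}_{il},\qquad Q_{0,j-1}=\lambda^{j-i}M^{013}_{ij}.
\]

The column over $(r,s)$ meets the face $023$ in a face of $U_0$ and, if $r+s\le n-2$, in the face $d_1$ of $O_0$. We obtain
\[
P_{r,s}\equiv Q_{r,s}\,g,\qquad Q_{r+1,s}\equiv P_{r,s+1}\,g'+\mu\,Q_{r,s}\,g''.
\]
Here $g$ crosses the face of $U_0$, the arc $g'$ crosses $d_1$, and the path $g''$ crosses both. The first congruence is Step 1 in $U_0$. For the second, use \eqref{eq:oct} in $O_0$: the case $(1,1)$ for paths through $U_1$, and the case $(0,1)$ for paths through $U_0$. As in Step 2, the congruences in $U_0$ and $U_1$ match the initial arcs.

These two congruences are the recursion that computes the paths from the side $03$ in the face $023$, with weight $\mu$ for each hop. Solving it gives $P_{l-1,0}\equiv\sum_jQ_{0,j-1}\mu^{l-j}M^{023}_{jl}$, as required.
\end{proof}

\begin{thm}\label{thm:F}
The map $F:\Sk^{\gl_n}(Y)\to\Sk^{\gl_1}_v(\tY)$ is well defined.
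\end{thm}
\begin{proof}
In each page $S(\cD)$ uses the Reshetikhin-Turaev matrix. This gives (M0). It also gives all the skein relations, since a ball can be moved into a page. Half twists contribute scalars, which gives (M4).

For (M1) and (M2), choose the co-orientation so that the strand ascends, and number the sides counterclockwise. Each page is then seen with the binder on its left. An ascending U-turn in sheet $j$ that starts and ends on the binder has weight $q^{\rho_j/2}$. One that turns back before reaching the binder has weight $q^{-\rho_j/2}$. So the two moves read
\[
\sum_jM^{ab}_{ij}q^{\rho_j/2}M^{ba}_{jk}=\delta_{ik}q^{-\rho_i/2},\qquad \sum_jM^{ab}_{ij}q^{\rho_j/2}M^{bc}_{jk}=h^{\pm1}M^{ac}_{ik},
\]
and both follow from Lemma \ref{lem:groupoid}.

For (M3), view the pages from the left of the moving strands, so that the lower strand is the first tensor factor. For strands through the same wall, the move is a diagonal block of \eqref{eq:RTT}. For different walls, it is the block of \eqref{eq:RTT} in which the first output lies on $c$ and the second on $b$. There the matrix $\mathsf R$ on the right only swaps the two factors.

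For (M5), compare the route through the binder $012$ with the route through $013$ and $023$. The second route turns by an additional $\theta''$ in the page $01$, by $-(\pi-\theta')=-\theta-\theta''$ in the page $03$, and by an additional $\theta$ in the page $02$. With labels $i,j,l$ in these pages, its extra weight is
\[
q^{(\rho_i\theta''-\rho_j(\theta+\theta'')+\rho_l\theta)/2\pi}=\lambda^{j-i}\mu^{l-j}.
\]
So the two values of $S$ differ by $\sum_{i,l}E_{il}\cdot y_{il}$, where $y_{il}$ comes from the rest of the diagram. This vanishes by Lemma \ref{lem:tet}.
\end{proof}

\section{Quantum trace map}\label{sec:Tr}

\subsection{The quantum gluing module}
Let $\cA^{1/n}$ be generated by invertible elements $\hat z,\hat z',\hat z''$ for each octahedron. Generators of different octahedra commute, and in each octahedron
\[
\hat z'\hat z=v^{2/n^2}\hat z\hat z'\ \text{ and cyclically},\qquad[\hat z\hat z'\hat z'']=q^{1/n}.
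\]
Write $z=\hat z^n$ and $Z^{1/n}=q^{-\theta/n\pi}\hat z$. Define $\cM^{1/n}$ from $\cA^{1/n}$ in the same way as $\cM$.

\begin{defn}
The \emph{quantum gluing module} is
\[
\QGM_\cT(Y)=\cA^{1/n}\Big/\Big(\sum_O(1-z_O''-z_O^{-1})\cA^{1/n}+\sum_\xi\cA^{1/n}\Big(\Big[\prod_{O\ni\xi}\hat z_{O,\xi}\Big]-q^{2/n}\Big)\Big),
\]
where $\xi$ runs over the lattice points of $Y$ other than the ideal vertices.
\end{defn}

The angles at each $\xi$ add up to $2\pi$. For a point on an edge this is the edge condition. A point inside a face meets one vertex of each type on either side, and a point inside a tetrahedron meets two vertices of each type. So the gluing relation at $\xi$ is $Z^{\delta_\xi/n}=1$.

For a function $\phi$ on the lattice points of a simplex, let $p\phi$ be its restriction to the corners, and put
\[
\phi^0=\phi-\frac1n\sum_w\phi(n\be_w)\,x_w.
\]
If $\phi$ is integral, then $\phi^0$ has values in $\frac1n\Z$ and vanishes at the corners. Also $Z^{\phi^0}=Z^\phi$. Let $\X^0$ and $\cV^0$ be defined like $\X$ and $\cV$, using $\frac1n\Z$-valued functions that vanish at the corners.

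\begin{lem}\label{lem:QGM}
The map $a\mapsto a\otimes1$ is an isomorphism $\QGM_\cT(Y)\cong\cM^{1/n}\otimes_{\X^0}\cV^0$.
\end{lem}
\begin{proof}
A family $\phi=(\phi_T)$ sends $1\in\cV^0$ to $X_\gamma$, where $\gamma_f=\phi_T-\phi_{T'}$ for the tetrahedra $T$ below and $T'$ above $f$. Given $\gamma$, these equations can always be solved at a point inside a face. At a point on an edge they can be solved if the values of $\gamma$ around the edge add up to zero. This holds for balanced $\gamma$, since their jumps add up to zero and they vanish at the ends of the edge.

We have $\gamma=0$ exactly when $\phi$ is a function on the lattice points of $Y$. Thus $\cV^0=\X^0/\sum_\xi\X^0(X_{\delta_\xi/n}-1)$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:Delta}
For the functions on the lattice points of a face $f$, the rule $\Delta(X_\phi)=X_{\phi^0}\otimes\overline X_{p\phi}$ is an algebra homomorphism.
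\end{lem}
\begin{proof}
Let $\omega=\sum_{t\subset f}\varepsilon_t\omega_t$. For both up and down triangles, $\omega_t(x_w,\psi)$ is the jump of $\psi$ along the side of $t$ on which $x_w$ is constant, taken in one fixed direction. In $\omega(x_w,\psi)$ the interior small edges therefore cancel, and the remaining terms telescope along the side opposite $w$. So $\omega(x_w,\psi)=\omega_f(\delta_w,p\psi)$. Since $p\phi^0=0$, this gives $\omega(\phi,\psi)=\omega(\phi^0,\psi^0)+\frac1n\omega_f(p\phi,p\psi)$.
\end{proof}

\subsection{The 3d quantum trace map}
All paths from $a$ to $b$ have the same restriction to the corners. So
\begin{equation}\label{eq:M0}
\Delta(M^{ab})=M^{0,ab}\otimes\overline g_{ab},
\end{equation}
where $M^{0,ab}$ is obtained by replacing each $X_\phi$ by $X_{\phi^0}$.

For a web diagram $\cD$, define $S^0(\cD)$ like $S(\cD)$, using the $\sll_n$ weights in the pages and the matrices $M^{0,ab}$ at the binders. A web vertex adds the same number of strands to every sheet, and passing from $\phi$ to $\phi^0$ subtracts the average over the sheets. Hence $S^0(\cD)\in\cV^0$.

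\begin{thm}\label{thm:Tr}
The formula $\Tr([\cD])=1\otimes S^0(\cD)$ defines a linear map $\Sk^{\sll_n}(Y)\to\QGM_\cT(Y)$. It does not depend on the angle structure.
\end{thm}
\begin{proof}
The skein relations and (M0) hold as before. For (M1)--(M3), apply $\Delta$ to Lemmas \ref{lem:RTT} and \ref{lem:groupoid} and cancel the invertible factors $\overline g_{ab}$. These factors satisfy \eqref{eq:arcs} with $v^{1/n}$. So the effect is to multiply a positive crossing by $v^{-1/n}$ and a positive half twist by $v^{-1/2n}$, which gives the $\sll_n$ weights.

For (M4), note that $m=M^{0,ab}$ is a quantum matrix. We use the standard identity
\[
\sum_\sigma(-v)^{\ell(\sigma)}m_{i_1\sigma_1}\cdots m_{i_n\sigma_n}=(-v)^{\ell(i)}\det\nolimits_vm,
\]
whose right side is replaced by $0$ if $i$ is not a permutation, and its transpose. They say that moving a sink or source through a wall costs the factor $\det_vm$. The matrix $m$ is triangular. Its diagonal entries come from the $n$ direct lifts, whose functions add up to $\pm x_w$. Since $x_w^0=0$, we get $\det_vm=1$.

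For (M5), the two values of $S^0$ differ by $\sum E^0_{il}\cdot y_{il}$, where $E^0_{il}$ is obtained by replacing each $X_\phi$ by $X_{\phi^0}$. If $i>l$, then $E_{il}=0$. Otherwise choose a path $X_\delta$ from $i$ to $l$ in the face $012$. Every term of $E_{il}X_\delta^{-1}$ is a closed cycle on $\partial T$. So $E_{il}=E'X_\delta$ for some $E'\in\X(T)$. Each path in $E_{il}$ either has the same corner values as $\delta$ or lies in the other faces. By Lemma \ref{lem:Delta}, it follows that $E^0_{il}=(E')^0X_{\delta^0}$.

Apply Lemmas \ref{lem:induce} and \ref{lem:tet} with $\cU=\bigotimes_{t\subset\partial T}\T_t$. This module is free over the quotient of $\X(T)$ in which $X_{\delta_\xi}=1$ for the interior points $\xi$ of $T$. Hence the image of $E'$ under $X_\phi\mapsto Z^\phi$ lies in
\[
\sum_O(1-z_O''-z_O^{-1})\cA+\sum_{\xi\text{ interior}}\cA\,(Z^{\delta_\xi}-1).
\]
The element $(E')^0$ has the same image. For interior $\xi$, the element $X_{\delta_\xi}$ acts trivially on $\cV^0$. Therefore $1\otimes(E')^0y=0$ for every $y\in\cV^0$, which proves (M5).

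It remains to vary the angles. Write the monomial of a state as $X_\phi\cdot1$ with $X_\phi\in\X^0$, so that it contributes $Z^\phi$. In terms of the $\hat z$, the points inside faces and tetrahedra contribute factors that do not depend on the angles. Changing the angles rotates the sides of each page relative to one another. Since $\sum_i\rho_i=0$, the exponent of the resulting change in the turning factor is linear in the values of $\phi$ on the edges. The same is true of the change in $Z^\phi$.

So it suffices to consider a strand in sheet $i$ that cuts off one corner of a page, counterclockwise as seen from the end $w$. On that edge, $\phi$ is the indicator function of the first $i$ lattice points minus $x_w/n$. Therefore
\begin{equation}\label{eq:corner}
\sum_\xi\phi(\xi)=(i-1)-\frac{n-1}2=-\frac{\rho_i}2.
\end{equation}
Thus $Z^\phi$ depends on $\theta$ through $q^{\rho_i\theta/2\pi}$. This cancels the dependence of the turning factor $q^{\rho_i(\pi-\theta)/2\pi}$.
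\end{proof}

\section{Compatibility}\label{sec:comp}

\subsection{The commutative square}
Using \eqref{eq:IR} and Lemma \ref{lem:QGM}, define
\begin{equation}\label{eq:ev}
\ev(m\otimes X_\gamma)=(m\otimes X_{\gamma^0})\otimes[\overline X_{p\gamma}].
\end{equation}
This respects the tensor product over $\X$. Indeed, $\Delta$ is multiplicative, $Z^{\phi^0}=Z^\phi$, and $\overline X_{p\phi}$ acts trivially modulo the relations of $\Sk^{\gl_1}_{v^{1/n}}(Y)$.

\begin{proof}[Proof of the first part of Theorem \ref{thm:A}]
The maps $F$ and $\Tr$ are given by Theorems \ref{thm:F} and \ref{thm:Tr}. Let $\cD$ be a diagram of a link $L$. Its $\gl_n$ weights are $v^{\wri(\cD)/n}$ times its $\sll_n$ weights. So \eqref{eq:M0} gives
\[
\Delta S(\cD)=S^0(\cD)\otimes v^{\wri(\cD)/n}\prod\overline g_{ab}.
\]
The second factor represents $[L]\in\Sk^{\gl_1}_{v^{1/n}}(Y)$. Hence $\ev F([L])=\Tr([L])\otimes[L]$.
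\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\Sigma$ be an ideally triangulated punctured surface. Form $\widetilde\Sigma$ from its small triangles by the same regluing rule. The leaf space of $\Sigma\times\mathbb R$ has strips as pages and has no centres, so (M5) does not occur. The proof of Lemma \ref{lem:abelian} identifies $\cV$ with the $\gl_1$-skein algebra of $\widetilde\Sigma$. The algebra $\cV^0$ is the Fock-Goncharov quantum torus with $n$th roots, with generators $X_{\delta_\xi/n}$.

The proofs above show that $F=S$, $\Tr=S^0$ and $\ev=\Delta$ are well defined and make the square commute. Stacking diagrams creates no crossings in the leaf space, so all the maps are multiplicative. Finally, $\Delta$ is injective because $\gamma^0$ and $p\gamma$ determine $\gamma$.
\end{proof}

\subsection{Naturality with respect to Pachner moves}
Consider a bipyramid with equatorial vertices $0,1,2$ and apexes $3,4$. Let $T_w$ be the tetrahedron that omits $w$. The triangulation $\cT_2$ contains $T_3,T_4$, and $\cT_3$ contains $T_0,T_1,T_2$. We assume that the angle structures are compatible: they agree outside the bipyramid and give the same total angle at each of its nine boundary edges.

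We recall the rank 2 Pachner map from \cite[Sec.~2.3]{PP2}; see also \cite[Lem.~4.1]{GY2}. Take one octahedron for each $T_w$, with its vertices identified with the edges of $T_w$. For $\{j,k,l\}=\{0,1,2\}$, substitute
\[
z_{T_3,j4}\mapsto z_{T_k,j4}\,z_{T_l,j4},\qquad z_{T_4,j3}\mapsto z_{T_k,j3}\,z_{T_l,j3}.
\]
The image centralizes $Z^{\delta_{34}}$. Modulo $Z^{\delta_{34}}=1$, the substitution has three properties:
\begin{enumerate}
\item it is an algebra homomorphism;
\item it sends $Z^\phi$ to $Z^\phi$ for every function $\phi$ on the ten edges;
\item it sends the two three-term relations into the right ideal generated by the other three.
\end{enumerate}
The first two are linear identities among exponents, and the third involves only integer powers. So all three hold with $n$th roots as well.

Following \cite{DGG}, we break the rank $n$ move into such moves. Regard the $T_w$ as the facets of a 4-simplex of size $n$. For $\ba\in\Z^5_{\ge0}$ with $|\ba|=n-2$, let $(\ba,w)$ be the octahedron with vertices $\ba+\be_i+\be_j$, where $i,j\ne w$. It takes its types and angles from $T_w$, and it lies in $T_w$ when $a_w=0$. Put $\hgt(\ba)=a_3+a_4$.

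For $0\le k\le n-2$, let $\cO_k^\pm$ consist of the octahedra outside the bipyramid together with:
\begin{itemize}
\item the $(\ba,w)$ with $a_w=0$, $w\le2$ and $\hgt(\ba)<k$;
\item the $(\ba,w)$ with $a_w=0$, $w\ge3$ and $\hgt(\ba)>k$;
\item the $(\ba,w)$ with $\hgt(\ba)=k$, where $w\ge3$ for $\cO^-_k$ and $w\le2$ for $\cO_k^+$.
\end{itemize}
Then $\cO_0^-$ and $\cO_{n-2}^+$ are the sets of octahedra of $\cT_2$ and $\cT_3$.

In this subsection, let $\cV$ and $\cV^0$ involve only the faces common to $\cT_2$ and $\cT_3$. In $\X$ and $\X^0$, treat the bipyramid as one region. For it, use functions on all lattice points of the 4-simplex, with the form given by the boundary of the bipyramid. To each set $\cO=\cO_k^\pm$ attach the modules
\[
\cM(\cO)\otimes_\X\cV,\qquad\cM^{1/n}(\cO)\otimes_{\X^0}\cV^0,
\]
and the map \eqref{eq:ev}. The moves below preserve $\sum_O\omega_O$, so $X_\phi\mapsto Z^\phi$ is a homomorphism for each of these sets. By Lemma \ref{lem:induce} and the proof of Lemma \ref{lem:QGM}, the sets $\cO_0^-$ and $\cO^+_{n-2}$ give the right-hand columns of \eqref{eq:square} for $\cT_2$ and $\cT_3$.

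\begin{prop}
There is a chain of maps
\[
\cO_0^-\to\cO_0^+\leftarrow\cO_1^-\to\cO_1^+\leftarrow\cdots\to\cO_{n-2}^+
\]
between these modules. The maps commute with $\ev$ and send $1\otimes y$ to $1\otimes y$. Every web has a diagram for which $S^0$, and also $S$ in the case of a link, is the same for $\cT_2$ and $\cT_3$.
\end{prop}

This proves the second part of Theorem \ref{thm:A}.

\begin{proof}
To pass from $\cO_k^-$ to $\cO_k^+$, take each $\ba$ of height $k$ and replace the two octahedra $(\ba,w)$ with $w\ge3$ by the three with $w\le2$. Identify $\ba+\be_i+\be_j$ with the edge $ij$. This is a rank 2 move whose central point is $\xi=\ba+\be_3+\be_4$. The point $\xi$ has height $k+2$ and $\xi_3,\xi_4>0$. From the list above, it is a vertex of no other member of either set.

To pass from $\cO^-_{k+1}$ to $\cO_k^+$, take each $\bb\in\Z_{\geq0}^5$ with $|\bb|=n-3$ and height $k$. Replace the two octahedra $(\bb+\be_w,w)$ with $w\ge3$ by the three with $w\le2$. Identify $\bb+\be_w+\be_i+\be_j$ with the edge complementary to $\{w,i,j\}$. That edge is opposite to $ij$ in $T_w$, so it has the same type. This is again a rank 2 move, with central point $\xi=\bb+\be_0+\be_1+\be_2$. This point has height $k$ and $\xi_0,\xi_1,\xi_2>0$, so it too is a vertex of no other member of either set.

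In both cases $\xi$ is not on the boundary of the bipyramid. So $X_{\delta_\xi}$ acts trivially on $\cV$, and $X_{\delta_\xi/n}$ acts trivially on $\cV^0$. The gluing relation at the central point therefore holds in the tensor products. By properties (1)--(3), applying the rank 2 map to the first factor is well defined. It fixes $1\otimes y$ and commutes with \eqref{eq:ev}.

Finally, take a diagram on the leaf space of the decomposition in which the bipyramid is a single cell. The leaf spaces of $\cT_2$ and $\cT_3$ agree with this one away from its centre. The turning numbers agree because the angles are compatible. So the state sums coincide.
\end{proof}

\subsection{Recovering the quantum trace from the UV-IR map}

\begin{proof}[Proof of Theorem \ref{thm:C}(1) and (2)]
Part (1) follows as in \cite{PP2}. By Przytycki's theorem, $[L]$ freely generates its graded summand of $\Sk^{\gl_1}_{v^{1/n}}(Y)$, and we have $\ev F([L])=\Tr([L])\otimes[L]$.

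For (2), choose a class in $H_2(Y;\Z)\cong H^1_c(Y;\Z)$ whose intersection number $d$ with $L$ is nonzero. Represent it by a simplicial 1-cocycle on $\cT$. This is a function $\beta$ on the corners of each tetrahedron, modulo constants, and these functions agree on common faces. Put $\tilde\beta=\sum_w\beta(w)x_w$ in each tetrahedron. Since $Z^{\tilde\beta}=1$, we have $1\otimes X_{\tilde\beta}\cdot S(\cD)=1\otimes S(\cD)$.

On the other hand, $X_{\tilde\beta}$ acts on each face by conjugation. By the proof of Lemma \ref{lem:Delta}, it multiplies every term $X_\gamma$ of $S(\cD)$ by $v^N$, where $N=\sum_f\omega_f(\beta,p\gamma_f)$. A strand that passes around a corner $P$ from the edge $PQ$ to the edge $PQ'$ contributes $\beta(Q)-\beta(Q')$ to $N$.

Regroup these terms by pages. Suppose that a strand enters a page after passing around the corner $P$ and leaves it around the corner $P'$. It contributes $0$ if these are the same end of the edge, and $-2(\beta(P')-\beta(P))$ otherwise. The edges of the second kind form the cycle obtained by pushing $L$ out to the ideal vertices. So $N=\pm2d$, and $(v^{2d}-1)F([L])=0$.
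\end{proof}

\section{Examples: geometric triangulations}\label{sec:geom}

We now prove Theorem \ref{thm:C}(3). In particular, this shows that the relations of $\QGM_\cT(Y)$ do not force it to be a torsion module.

Let $\cT$ be geometric, with shapes $\zeta,\zeta',\zeta''$ in the upper half-plane, and take their arguments as the angles. Set $v^x=1$, and set $Z^{1/n}=|\zeta|^{1/n}$ in every octahedron of a tetrahedron of shape $\zeta$. Then $z=\zeta$. The three-term relations hold. The gluing relations follow from Thurston's edge equations and from $|\zeta\zeta'\zeta''|=1$. So we obtain a $\mathbb C$-linear functional $\chi$ on $\QGM_\cT(Y)$.

\begin{lem}\label{lem:classical}
$\chi(\Tr([L]))\ne0$ for every link $L$.
\end{lem}
\begin{proof}
At $v=1$ there are no exchanges, so the state sum is a product of traces, one for each component. Lattice points inside faces and tetrahedra contribute $1$. So a binder contributes the matrix $\binom{j-1}{i-1}$ that counts paths. By \eqref{eq:corner}, a strand in a page contributes $\operatorname{diag}(y^{\rho_i})$, where $y$ does not depend on $n$. For a strand cutting off one corner, $y^2=-\zeta^{-1}$. Viewing a page from its other end reverses the labels, and a half twist contributes $(\sqrt{-1})^{\pm(n-1)}$.

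Each of these matrices is the $(n-1)$st symmetric power of the corresponding matrix for $n=2$. For $n=2$ they represent the M\"obius maps $x\mapsto x+1$, $x\mapsto y^2x$, $x\mapsto1/x$ and the identity, which are the transition maps of the developing map. So each trace is a nonzero multiple of $\operatorname{tr}\operatorname{Sym}^{n-1}g$, where $g\in\mathrm{SL}_2(\mathbb C)$ lifts the holonomy of the component. This is nonzero because $g$ is not elliptic.
\end{proof}

\begin{lem}\label{lem:flat}
An element of $\QGM_\cT(Y)$ on which $\chi$ is nonzero is not torsion.
\end{lem}
\begin{proof}
Let $\mathfrak l$ be the complex vector space spanned by $\ell_O,\ell'_O,\ell''_O$, with $\ell_O+\ell_O'+\ell_O''=0$, carrying the form $\omega=\sum_O\omega_O$. Let $\widehat\cA$ be the ring of formal power series in $\mathfrak l$ and $\hbar$, with the Moyal product $e^a\star e^b=e^{\hbar\omega(a,b)/2}e^{a+b}$. Map $\cA^{1/n}$ to it by $v^x\mapsto e^{x\hbar}$ and $Z^{1/n}\mapsto|\zeta|^{1/n}e^{\ell/n}$.

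The gluing relations map to $e^{c_\xi/n}-1$, where the $c_\xi$ are real vectors in $\mathfrak l$. They span an isotropic subspace, because the contributions of the two sides of each face cancel. Choose a real basis $c_j$ of this subspace, and let $L_O$ be the image of $1-z_O''-z_O^{-1}$. Then $\QGM_\cT(Y)$ maps to
\[
\widehat{\mathcal G}=\widehat\cA\Big/\Big(\sum_OL_O\star\widehat\cA+\sum_j\widehat\cA\star c_j\Big),
\]
and $\chi$ is given by the constant term.

Modulo $\hbar$, the series $L_O$ has constant term zero and linear term $\kappa_O=\zeta^{-1}\ell_O-\zeta''\ell_O''$. We use the positivity argument of Neumann and Zagier \cite{NZ}. We have
\[
\sqrt{-1}\,\omega(\kappa_O,\overline{\kappa}_O)=4\operatorname{Im}\zeta^{-1}<0.
\]
So the Hermitian form $\sqrt{-1}\,\omega(a,\overline b)$ is definite on the span of the $\kappa_O$, while it vanishes on the span of the $c_j$. The $\kappa_O$ and $c_j$ are therefore linearly independent. Hence the $L_O$ and $c_j$ form a regular sequence modulo $\hbar$.

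Left multiplications by the $L_O$ and right multiplications by the $c_j$ are commuting operators on $\widehat\cA$. Their Koszul complex has $H_0=\widehat{\mathcal G}$, and its reduction modulo $\hbar$ has $H_1=0$. By the long exact sequence, multiplication by $\hbar$ is injective on $\widehat{\mathcal G}$. Every nonzero element of $R$ maps to a power of $\hbar$ times a unit, so $\widehat{\mathcal G}$ is torsion-free over $R$. An element with $\chi\ne0$ has nonzero image in $\widehat{\mathcal G}$, and so it is not torsion.
\end{proof}

Lemmas \ref{lem:classical} and \ref{lem:flat} prove Theorem \ref{thm:C}(3). The obstruction in part (2) does occur. By \cite[Theorem 1.1]{CLR}, some finite cover of the figure-8 knot complement contains a closed nonseparating surface. The triangulation by two regular ideal tetrahedra lifts to a geometric triangulation of this cover. A knot meeting the surface once then has a torsion image under $F$ and a non-torsion quantum trace, for every $n$.

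\appendix
\section{Sign conventions}\label{app:signs}

The papers \cite{NY,PP2} use the parameter $q=-v$ and a sign defect in $\tY$. We explain how to pass to their conventions.

By Przytycki's theorem, $\Sk^{\gl_1}_{-1}(Y)$ is free of rank one in each homology class. Choose a basis consisting of links, and let the unit $\epsilon(K)$ be the coefficient of a link $K$ in this basis. Rescaling each link by $\epsilon(K)$ multiplies the weight of a crossing by $-1$, and that of a positive half twist by $\sqrt{-1}$. This has the following effects.
\begin{itemize}
\item It identifies $\Sk^{\gl_1}_{v^{1/n}}(Y)$ with $\Sk^{\gl_1}_{-v^{1/n}}(Y)$.
\item It identifies $\Sk^{\gl_n}(Y)$ with the module defined by the weights of Section \ref{sec:skein} with $v$ replaced by $q$. After the rescaling, the two sets of weights differ only by a sign at each crossing with distinct labels. The parity of the number of such crossings depends only on the boundary labels, so the linear relations are the same.
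\item The leaf space of $\tY$ is also the dual 2-complex of the subdivision of $Y$. So a diagram in $\tY$ presents a link in $Y$, with the same signs of crossings and half twists, and we rescale by $\epsilon$ of that link. The constant in (M2) becomes $q^{1/2}$ in up triangles and $-q^{-1/2}$ in down triangles. The curves in (M5) and \eqref{eq:three} are trivial in $Y$, so those relations do not change. The result is the $\gl_1$-skein module of $\tY$ with parameter $q$ and a sign defect along the binders of the down triangles.
\end{itemize}

As a link in $Y$, a lift of $L$ differs by crossing changes from $L$ with its exchanges smoothed. So the exchange factor in $F$ becomes $\pm(q-q^{-1})$, and the other factors are unchanged. The map $\Pi$ is still given by $[L]\mapsto[L]\otimes[L]$. Thus Theorems \ref{thm:A} and \ref{thm:C} hold in these conventions too.

For $n=2$ and $v=A^2$, the lifting rule is that of \cite{NY,PP2}. The module $\QGM_\cT(Y)$ is the square-root quantum gluing module of \cite{PP2} with scaling parameters $(q^{-1/2},1)$, and the corner weight $q^{-1/2}\hat z$ given by \eqref{eq:corner} in sheet 2 is the one used there.

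\end{document}
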